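\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CT}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Hybrid Exponential Sums on Arbitrary Curves]
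{The Distribution of Short and Long Hybrid Exponential Sums on Arbitrary Curves over Prime Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an absolutely irreducible plane curve over $\mathbb{F}_p$, and let $S_n$ be the sum of $\chi(g)\psi(f)$ over the points of $X$ in a box $(n,n+H]\times\mathcal{J}$. With no nondegeneracy hypothesis, we show that $S_n$, after subtraction of an explicit mean, is asymptotically a mixture of Gaussians with explicit variances. This extends and corrects theorems of Mak and Zaharescu and of Mak. The starting point may run over an interval whose length exceeds $\sqrt p$ by an arbitrarily slowly growing factor. The same result holds for all trace functions, whatever their monodromy. We also prove a central limit theorem for $H=p^{1-o(1)}$ and almost all linear twists of $f$.
\end{abstract}

\maketitle

\section{Introduction}

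The normal law appears in arithmetic when a quantity splits into many nearly independent pieces. In the Erd\H{o}s--Kac theorem \cite{EK40} the pieces are indexed by primes. In the theorem of Davenport and Erd\H{o}s \cite{DE52} they are consecutive values of the Legendre symbol $\chi$ modulo $p$. That theorem says that $H^{-1/2}\sum_{n<x\le n+H}\chi(x)$, with $n$ random modulo $p$, tends to a standard Gaussian provided that
\begin{equation}\label{DE}
H\to\infty,\qquad \log H=o(\log p).
\end{equation}

Mak and Zaharescu \cite{MZ11} considered, on a plane curve $X$, the hybrid sums
\begin{equation}\label{Sn}
S_n=\sum_{\substack{Q\in X(\F),\ n<x(Q)\le n+H\\ y(Q)\in\CJ}}\chi(g(Q))\psi(f(Q)),
\end{equation}
with $n$ in an interval $\CI$ of length at least $p^{1/2+\varepsilon}$. Their main theorem asserts that the projections of $S_n$ have Gaussian moments. It assumes several conditions on $f$, and that each vertical line contains at most one point of the sum. Mak \cite{Mak14} stated a two-dimensional version without the last condition.

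Lamzouri \cite{Lam13} obtained a rate of convergence for complex characters. Perret-Gentil \cite{PG17} treated trace functions of Kummer sheaves, and of sheaves with classical monodromy groups and independent shifts. For the Legendre symbol, short intervals $\CI$ are also studied by Nosal \cite{Nos25}. At the opposite end from \eqref{DE}, Harper \cite{Har22} proved a central limit theorem for almost all characters when $H=p^{1-o(1)}$ and $H=o(p)$. He showed that it fails for some characters when $H=p/\log^Ap$, and tentatively conjectured that it holds for all of them when $H\to\infty$ and $\log(p/H)/\log\log p\to\infty$.

In this paper we find the moments of \eqref{Sn} for all $X,\CJ,\chi,\psi,f,g$. The answer is not always the one given in \cite{MZ11,Mak14}. Under the hypotheses of those papers the eighth moment can be unbounded, the variance can vanish, and the limit can be a proper mixture of Gaussians. Our formula accounts for all three effects. It gives a Gaussian limit, with a rate, under conditions that are easy to check, and it remains useful as soon as $\abs{\CI}/\sqrt p\to\infty$. The method applies to every trace function. Applied to Fourier transforms, it takes hybrid sums beyond \eqref{DE} to the range $H=p^{1-o(1)}$.

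We do not prove convergence for $H=p^{\delta}$ with fixed $0<\delta<1$, so Harper's conjecture remains open. We do show that its analogue for trace functions is false when $\delta>1/2$.

Like \cite{Lam13,PG17}, we compare the sums with a random model. The usual route to independence is the Goursat--Kolchin--Ribet criterion \cite{Kat90,FKM15b}, which requires knowledge of the monodromy group. Instead, we randomize Frobenius only along the subgroup generated by the finite inertia groups and the identity component. The summands of the resulting model always have a dependency graph of bounded degree. Polynomial phases are the only obstruction, as they are for the Gowers norms of trace functions \cite{FKM13}.

\section{Statements of Main Results}

Let $X$ be an absolutely irreducible curve $P(x,y)=0$ over $\F$ with $d=\deg_yP\ge1$. Let $\chi$ be a multiplicative character of order $a\ge1$, with $\chi(0)=0$. Let $f,g\in\F(x,y)$ define rational functions on $X$, with $g\ne0$ there. After multiplying $f$ by a constant, possibly zero, we may take $\psi(z)=e_p(z)=e^{2\pi iz/p}$. Let $D\ge2$ bound the degrees of $P$ and of the numerators and denominators of $f$ and $g$. The letter $C$ denotes large absolute constants, and we assume throughout that $p\ge D^C$.

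Let $\CI,\CJ\subseteq[0,p)$ be nonempty intervals of integers, let $1\le H\le p$, and suppose that
\[
\Lambda=\abs{\CI}/\sqrt p\ge3 .
\]
We read $x$ modulo $p$ and omit the zeros of the denominators from all sums. Thus
\[
S_n=\sum_{h=1}^HK(n+h),\qquad K(x)=\sum_{\substack{Q\in X(\F)\\ x(Q)=x,\ y(Q)\in\CJ}}\chi(g(Q))e_p(f(Q)).
\]
Call $\CJ$ \emph{full} if $\CJ=[0,p)$. Put $\CT=\{0\}$ in that case and $\CT=\F$ otherwise, and write $1_{\CJ}(y)=\sum_{t\in\CT}c_te_p(ty)$.

Two kinds of identities between functions govern the distribution. First, the sum is \emph{degenerate} if for some $t\in\CT$ we have on $X$
\begin{equation}\label{deg}
g=\gamma g_1^a,\qquad f+ty=q(x),
\end{equation}
with $\gamma\in\F^*$, $g_1\in\F(X)$ and $q\in\F[x]$. Let $w(x)$ be the sum of $c_t\chi(\gamma)e_p(q(x))$ over these $t$, and let $W_n=\sum_{h=1}^Hw(n+h)$. In the nondegenerate case $W_n=0$.

Second, for $h\in\F$ consider the curve of pairs $Q=(x,y)$, $Q'=(x+h,y')$ of points of $X$. A \emph{resonance} with shift $h$ and sign $\epsilon=\pm1$ consists of an absolutely irreducible component $Y$ of this curve, defined over $\F$, and of $t,t'\in\CT$, such that on $Y$
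\begin{equation}\label{res}
g(Q)g(Q')^{\epsilon}=\gamma g_1^a,\qquad f(Q)+\epsilon f(Q')+ty+t'y'=q(x),
\end{equation}
with $\gamma\in\F^*$, $g_1\in\F(Y)$ and $q\in\F[x]$. Its \emph{degree} is $\deg q$, all constants having degree $0$. Let $r_h^{\epsilon}(x)$ be the sum of $c_tc_{t'}\chi(\gamma)e_p(q(x))$ over these resonances. The \emph{trivial} resonances, with $Q'=Q$, $\epsilon=-1$ and $t'=-t$, contribute $\abs{\CJ}/p$ to $r_0^-$.

For an angle $\theta$ put
\begin{gather}
u_n=H^{-1/2}\re\bigl(e^{-i\theta}(S_n-W_n)\bigr),\qquad M_k=\sum_{n\in\CI}u_n^k,\notag\\
\sigma_n^2=\frac1{2H}\re\sum_{h,h'=1}^H\bigl(r^-_{h'-h}+e^{-2i\theta}r^+_{h'-h}\bigr)(n+h)-\frac{(\re e^{-i\theta}W_n)^2}{H}.\label{var}
\end{gather}
Let $\mu_k$ be the $k$th moment of the standard Gaussian. Let $\nu_k=1$ for even $k$ and $\nu_k=1/2$ for odd $k$. Finally, put $L=1$ if $\CJ$ is full. Otherwise put $L=\log\Lambda$ if $y\notin\F[x]$ as a function on $X$, and $L=\log p$ if $y\in\F[x]$.

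\begin{theorem}\label{main}
For all $X,\chi,f,g,\CI,\CJ,H,\theta$ as above we have $0\le\sigma_n^2\le D^C$, and for every $k\ge1$,
\[
M_k=\mu_k\sum_{n\in\CI}\sigma_n^k
+O\Bigl(\bigl(D^C\sqrt k\bigr)^k\frac{\abs{\CI}}{H^{\nu_k}}+\bigl(D^CL\sqrt H\bigr)^k\sqrt p\,\log\Lambda\Bigr).
\]
The implied constant is absolute.
\end{theorem}

The factor $L^k\log\Lambda$ takes the place of $\log^{2k}p$ in \cite{MZ11} and $\log^{k+1}p$ in \cite{Mak14}. Unlike that of \cite{MZ11}, our first error term depends on $D$. For general curves $H$ does have to be large in terms of $D$: if $X$ is a Galois cover of the $x$-line and $H=o(d)$, then almost all the boxes are empty.

\begin{cor}\label{mix}
Let $D$ be fixed, $H\to\infty$ and $\log(HL)=o(\log\Lambda)$. Then for each real $\lambda$,
\[
\frac1{\abs{\CI}}\sum_{n\in\CI}\bigl(e^{i\lambda u_n}-e^{-\lambda^2\sigma_n^2/2}\bigr)\longrightarrow0 .
\]
\end{cor}

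The mixture is a single Gaussian unless there are resonances of small positive degree.

\begin{cor}\label{BE}
Suppose that the sum is nondegenerate, that $\CJ$ is full or $y\notin\F[x]$, and that no resonance has degree $1$ or $2$. (If $\CI=[0,p)$, degree $2$ may be allowed.) Let $\sigma^2$ be the contribution to \eqref{var} of the resonances of degree $0$. If $\sigma^2\ge\eta>0$ and $H\ge2$, then uniformly in $\lambda$,
\[
\frac{\#\{n\in\CI:u_n\le\lambda\sigma\}}{\abs{\CI}}
=\frac1{\sqrt{2\pi}}\int_{-\infty}^{\lambda}e^{-t^2/2}\,dt
+O_{D,\eta}\Biggl(\frac1{\sqrt H}+\sqrt{\frac{\log H}{\log\Lambda}}\Biggr).
\]
\end{cor}

The next result lists cases in which the resonances are easily controlled, for arbitrary $\chi$ and $g$. We write $\Tr$ for the trace from $\F(X)$ to $\F(x)$.

\begin{prop}\label{crit}
\begin{enumerate}
\item Suppose that $\F(X)/\F(x)$ is not Galois and has no proper intermediate field, and that $f\notin\F(x)+\F y$. Then the sum is nondegenerate, all resonances are trivial, and $\sigma_n^2=\abs{\CJ}/(2p)$.
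\item Suppose that $\CJ$ is full or $\Tr y$ is constant, and that $\Tr f$ is not a polynomial of degree $1$, $2$ or $3$. Then no resonance has degree $1$ or $2$.
\item Suppose that $\CJ$ is full and $f\notin\F[x]$. Then the sum is nondegenerate, and every resonance of sign $-1$ has $h=0$ and $q=0$.
\end{enumerate}
\end{prop}

Case (1) includes all curves with $d\ge3$ and symmetric Galois group, and there the normalization of \cite{MZ11,Mak14} is the right one. Case (2) includes the pure multiplicative sums with full $\CJ$ on every curve. The following examples, in which $\chi$ is quadratic and $H=\lfloor\log p\rfloor$, show that the terms in Theorem \ref{main} are all needed.

\begin{example}
Take $X:xy=1$, $\CJ$ full, $g=x$, $f=x^3y$, $\theta=0$ and $\CI=[1,p^{3/4}]$. The only nontrivial resonance has $h=0$, $\epsilon=1$ and $q=2x^2$. Hence $\sigma_n^2=\cos^2(2\pi n^2/p)+o(1)$ on $\CI$. The numbers $n^2/p$ are equidistributed modulo $1$, so $M_2/\abs{\CI}\to1/2$ and $M_4/\abs{\CI}\to9/8$. The limit law is that of a Gaussian times the cosine of an independent uniform angle. By contrast, \cite[Theorem 2.1]{MZ11} predicts the Gaussian value $3/4$.
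\end{example}

\begin{example}
On the same curve take $g=x^2$, $f=x^3$ and $\CI=\CJ=[0,p)$, which is also allowed in \cite{MZ11,Mak14}. Then $S_n=W_n+O(1)$, and
\[
\sum_n\abs{W_n}^8=\sum_{1\le h_i,h_i'\le H}\ \sum_ne_p(3s_1n^2+3s_2n+s_3),\qquad s_j=\sum_{i=1}^4\bigl(h_i^j-(h_i')^j\bigr).
\]
The inner sum is $(1+o(1))p$ if $s_1=s_2=0$, and $O(\sqrt p)$ otherwise. By the Cauchy--Schwarz inequality the first case occurs at least $H^5/16$ times. So the eighth moment of $\abs{S_n}/\sqrt H$ tends to infinity.
\end{example}

\begin{example}
Take $X:y^2=cx(x+1)$ with $\chi(c)=-1$, and take $g=x$, $f=0$ and $\CJ$ full. The function $g$ has simple poles, so it is not a square on $X$. Yet $K(x)=\chi(x)-\chi(x+1)$ for $x\ne0$, so $S_n$ is bounded. It is also bounded for $\CJ=[0,p/2)$. This contradicts \cite[Theorem 2.9]{MZ11} and \cite[Theorem 2.3]{Mak14}. In \eqref{var}, the resonances with $h=\pm1$ cancel those with $h=0$.
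\end{example}

We turn to general trace functions, using terminology that is recalled in Section \ref{prelim}. For a sheaf $\rho$ put $K=t_\rho$ and $w=t_\rho^\flat$. Let $r_h^+$ and $r_h^-$ be the functions $t^\flat$ of $\rho\otimes\rho^h$ and $\rho\otimes(\rho^h)^\vee$. The resonances are now the constituents $\CL_q$ of these products, and nondegenerate means $\rho^\flat=0$.

\begin{theorem}\label{trace}
Theorem \ref{main} and Corollaries \ref{mix} and \ref{BE} hold, with $L=1$, for every sheaf $\rho$ of complexity at most $D$.

Suppose moreover that $\rho$ is geometrically irreducible and is not geometrically an $\CL_q$. Then $W_n=0$. If $\rho\cong\rho^\vee\otimes\CL_q$ geometrically for some $q$, then we may take $q\in\F[x]$, and
\[
\sigma_n^2=\frac12+\frac1{2H}\re\Bigl(\beta e^{-2i\theta}\sum_{h=1}^He_p(q(n+h))\Bigr)
\]
for a constant $\beta$ of modulus $1$. Otherwise $\sigma_n^2=1/2$.
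\end{theorem}

Over prime fields this removes the monodromy hypotheses of \cite{PG17}, and it allows short intervals $\CI$. For projections it also improves the rate of convergence. The rate in \cite[Theorem 2.16]{PG17} has an exponent below $1/2$ on $\log H/\log p$, and for classical groups that are not self-dual it requires $H$ to be at most a power of $\log p$.

Next we consider long sums. Let $S_{n,b}=\sum_{h=1}^HK(n+h)e_p(b(n+h))$ be the hybrid sum with $f+bx$ in place of $f$, and let $v=p^{-1}\sum_x\abs{K(x)}^2$.

\begin{theorem}\label{long}
Let $D$ be fixed. Suppose that the hybrid sum is nondegenerate, that $\CJ$ is full or $y\notin\F[x]$, and that every resonance of sign $-1$ and degree at most $1$ has shift $0$ and degree $0$. Let
\[
p/H\to\infty,\qquad\log(p/H)=o(\log p),\qquad\abs{\CI}/H\to\infty .
\]
Then for every $\zeta\in\mathbb C$,
\begin{equation}\label{longeq}
\frac1p\sum_{b\in\F}\Bigl|\frac1{\abs{\CI}}\sum_{n\in\CI}\exp\Bigl(i\re\frac{\zeta S_{n,b}}{\sqrt H}\Bigr)-e^{-v\abs{\zeta}^2/4}\Bigr|^2\longrightarrow0 .
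\end{equation}
Consequently, outside a set of $o(p)$ values of $b$, the numbers $S_{n,b}/\sqrt H$ with $n\in\CI$ are asymptotically distributed as a circular complex Gaussian of variance $v$.
\end{theorem}

The hypotheses hold in cases (1) and (3) of Proposition \ref{crit}. By Section \ref{sectrace}, they also hold for every nondegenerate sum with $d=1$ and full $\CJ$. Harper's examples show that exceptional $b$ exist.

Our last result limits any extension of Theorem \ref{trace} to larger $H$. It concerns the Birch sums, which form a trace function of rank $2$ and are Gaussian in the range \eqref{DE} by \cite{PG17}.

\begin{prop}\label{birch}
Let $K(x)=p^{-1/2}\sum_{m\in\F}e_p(m^3+mx)$. If $H/\sqrt p\to\infty$ and $H=o(p)$, then $S_n/\sqrt H\to0$ in probability for uniform $n\in\F$, although its mean square is $1$.
\end{prop}

\section{Some preliminaries}\label{prelim}

Let $F=\F(x)$, let $\Gamma$ be its absolute Galois group, and let $\Gamma^g$ be that of $\Fb(x)$. The word \emph{geometric} refers to $\Gamma^g$. Fix $\ell\neq p$ and identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$. A \emph{sheaf} is a continuous $\ell$-adic representation $\rho$ of $\Gamma$ which, at almost all places, is unramified with Frobenius eigenvalues of modulus $1$. The eigenvalues then have modulus $1$ at every unramified place \cite[1.8.10]{Del80}.

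The \emph{singular points} of $\rho$ are the points of $\mathbb A^1(\Fb)$ at which it ramifies. We say that $\rho$ has \emph{complexity} at most $D$ if its rank, its number of singular points, and its slopes at all points of $\mathbb P^1$ are at most $D$. For $n\in\F$ let $\Fr_n$ be the arithmetic Frobenius. Put $t_\rho(n)=\tr\rho(\Fr_n)$ if $n$ is not singular, and $t_\rho(n)=0$ otherwise. We write $\rho^\vee$ for the dual and $\rho^h$ for the pullback by $x\mapsto x+h$. Their trace functions are $\overline{t_\rho(n)}$ and $t_\rho(n+h)$.

By Deligne \cite[1.3.9, 3.4.1]{Del80}, a sheaf is geometrically semisimple, and the Zariski closure of $\rho(\Gamma^g)$ has semisimple identity component. Suppose that $\rho$ has rank $r$, at most $s$ singular points, slopes at most $D$, and no geometric invariants. Then \cite[3.3.1]{Del80} and the Euler--Poincar\'e formula give
\begin{equation}\label{RH}
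\Bigl|\sum_{n\in\F}t_\rho(n)\Bigr|\le r(s+1)(D+1)\sqrt p .
\end{equation}

For $q\in\Fb[x]$ of degree less than $p$, let $\CL_q$ be the Artin--Schreier character of $\Gamma^g$ attached to $q$ and $e_p$. Its slope at infinity is $\deg q$. The \emph{polynomial part} $\rho^\flat$ is the sum of all geometric subrepresentations of $\rho$ of the form $\CL_q$. It is stable under $\Gamma$ and has no singular points. We denote its trace function by $t_\rho^\flat$. Frobenius permutes the isotypic components, and only the fixed ones contribute to the trace. So if $\rho$ has complexity at most $D$, then
\begin{equation}\label{flat}
t_\rho^\flat(n)=\sum_q\alpha_qe_p(q(n)),\qquad
\alpha_q=\frac1p\sum_{n\in\F}t_\rho(n)e_p(-q(n))+O_D(p^{-1/2}).
\end{equation}
Here $q\in\F[x]$, $q(0)=0$, $\deg q\le D$ and $\sum\abs{\alpha_q}\le D$. The second formula follows from \eqref{RH}.

We also use the Fourier transform; see \cite[Chapter 8]{Kat88} and \cite[Section 8]{FKM15a}. If $\rho$ has complexity at most $D$ and no geometric constituent $\CL_{bx}$ with $b\in\Fb$, there is a sheaf $\hat\rho$ of complexity at most $D^C$, again with no such constituent, for which
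\begin{equation}\label{FT}
t_{\hat\rho}(m)=p^{-1/2}\sum_{x\in\F}t_\rho(x)e_p(mx)+O_D(p^{-1/2})
\end{equation}
for all but $O_D(1)$ values of $m$. The transform is also defined on geometric representations. There it is additive, preserves irreducibility, is an involution up to $x\mapsto-x$, and turns translation by $h$ into a twist by $\CL_{-hx}$. The transform of $\CL_q$ with $\deg q\ge2$ has no singular points.

The first lemma is the refinement of the completion method due to Fouvry, Kowalski, Michel, Raju, Rivat and Soundararajan \cite{FKMRRS}.

\begin{lemma}\label{complete}
Let $\rho$ have rank $r$, at most $s$ singular points and slopes at most $D$, and no geometric constituent $\CL_{bx}$ with $b\in\F$. Then $\sum_{n\in\CI}t_\rho(n)\ll r(s+1)D\sqrt p\log\Lambda$.
\end{lemma}

\begin{proof}
Convolve $1_{\CI}$ with the uniform probability measure on an interval of length $\lceil\sqrt p\rceil$. This changes the sum by $O(r\sqrt p)$. The new weight has Fourier coefficients $\ll\min(\abs{\CI}/p,1/\abs b,\sqrt p/b^2)$ for $\abs b<p/2$, and these sum to $O(\log\Lambda)$. Now apply \eqref{RH} to each $\rho\otimes\CL_{bx}$.
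\end{proof}

\begin{lemma}\label{finite}
A representation of $\Gamma^g$ of complexity at most $D$, with finite image and no singular points, is a sum of characters $\CL_q$.
\end{lemma}

\begin{proof}
Feit and Thompson \cite{FT61} proved that a finite subgroup of $GL_r(\mathbb C)$ has a normal abelian Sylow $p$-subgroup if $p>2r+1$. The quotient of our group by this subgroup belongs to an unramified cover of $\mathbb A^1$ of degree prime to $p$, so it is trivial. Hence the representation is a sum of characters of $p$-power order. Such a character has slope at least $p$ if its order exceeds $p$. So all of them are Artin--Schreier characters.
\end{proof}

A version of the next lemma appears in \cite[Section 5]{FKM13}.

\begin{lemma}\label{transl}
Let $V$ be an irreducible representation of $\Gamma^g$ of complexity at most $D$. If $V\cong V^h$ for some $h\in\F^*$, then $V$ has rank $1$.
\end{lemma}

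\begin{proof}
Otherwise $\hat V$ is defined, its rank $r$ satisfies $0<r<p$, and $\hat V\cong\hat V\otimes\CL_{-hx}$. Taking determinants shows that $\CL_{-rhx}$ is trivial, which is false.
\end{proof}

\begin{lemma}\label{induced}
Let $F'/F$ have degree at most $D$, let $G\in F'^*$, and let $\Phi\in F'$ have degree at most $D$. Let $V$ be the sheaf induced from the product of the Kummer character $\chi(G)$ and the Artin--Schreier character $e_p(\Phi)$ of $F'$. If the constant field of $F'$ is larger than $\F$, then $t_V^\flat=0$. If it is $\F$, then $V^\flat\ne0$ exactly when
\[
G=\gamma g_1^a,\qquad\Phi=q(x)\qquad(\gamma\in\F^*,\ g_1\in F',\ q\in\F[x]),
\]
and in that case $t_V^\flat(n)=\chi(\gamma)e_p(q(n))$.
\end{lemma}

\begin{proof}
If the constant field has degree $m>1$, then $V$ is a sum of $m$ subspaces stable under $\Gamma^g$. These, and their polynomial parts, are permuted cyclically by $\Fr_n$, so the trace is zero.

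Let $m=1$. By Frobenius reciprocity, $\CL_q$ occurs in $V$ at most once. It occurs exactly when $\chi(G)$ and $e_p(\Phi-q)$, which have coprime orders, are both geometrically trivial. By Kummer theory the first condition means that $G=\gamma g_1^a$. The second means that $\Phi-q=z^p-z$. Since $F'/F$ is tame, $V$ has slopes at most $D$, so $\deg q\le D$ and the poles of $\Phi-q$ have order less than $p$. Thus $\Phi-q$ is constant, and $\Phi\in\Fb[x]\cap F'=\F[x]$. In this case the inducing character is the restriction of the character of $\Gamma$ with trace function $\chi(\gamma)e_p(\Phi)$, which is therefore $V^\flat$.
\end{proof}

A \emph{dependency graph} for a family of random variables is a graph on the index set such that two disjoint subfamilies are independent whenever no edge joins them.

\begin{lemma}\label{cum}
Let $Y_1,\dots,Y_m$ be real, of mean zero and bounded by $A$, with a dependency graph whose degrees are less than $\Delta$. Put $Z=m^{-1/2}\sum Y_i$, $s^2=\E Z^2$ and $B=2eA\Delta$. Then
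\[
\abs{\E Z^k}\le(4B\sqrt k)^k,\qquad\abs{\E Z^k-\mu_ks^k}\le2(4B\sqrt k)^k(k/m)^{\nu_k}.
\]
Moreover $\E e^{i\lambda Z}=\exp\bigl(-s^2\lambda^2/2+O(B^3\abs\lambda^3/\sqrt m)\bigr)$ for $\abs\lambda\le\sqrt m/(2B)$.
\end{lemma}

\begin{proof}
F\'eray, M\'eliot and Nikeghbali \cite[Chapter 9]{FMN16}, refining Janson \cite{Jan88}, showed that the $j$th cumulant of $\sum Y_i$ has modulus at most $2^{j-1}j^{j-2}m\Delta^{j-1}A^j$. Hence $\E e^{zZ}=\Psi(z,m^{-1/2})$ for $B\abs z<\sqrt m$, where
\[
\Psi(z,\tau)=\exp\sum_{j\ge2}b_jz^j\tau^{j-2},\qquad b_2=s^2/2,\quad\abs{b_j}\le B^j .
\]
This gives the last assertion.

Let $P_k(\tau)/k!$ be the coefficient of $z^k$ in $\Psi$. Then $P_k(m^{-1/2})=\E Z^k$ and $P_k(0)=\mu_ks^k$, and $P_k$ is even for even $k$. Cauchy's estimate on $\abs z=\sqrt k/(2B)$ gives $\abs{P_k(\tau)}\le(4B\sqrt k)^k$ for $\abs\tau\le k^{-1/2}$. If $m\ge k$, the two inequalities follow from this and the Schwarz lemma. If $m<k$, they follow from the bound for $P_k(0)$ and from $\abs Z\le A\sqrt k$.
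\end{proof}

\section{A random model}\label{model}

Let $(\rho_t)$ be a finite family of semisimple sheaves, each of complexity at most $D$, and let $\rho$ be their direct sum. Let $G$ and $G^g$ be the Zariski closures of the images of $\Gamma$ and $\Gamma^g$ under $\bigoplus_{h\in\F}\rho^h$. Let $N\subseteq G^g$ be generated by the identity component of $G^g$ and by the images of all inertia groups at all finite places. Then $G$ is reductive, and $N$ is a closed normal subgroup of $G$ of finite index in $G^g$. Every algebraic representation of $G$ is a sheaf, since it is a summand of a sum of tensor products of the $\rho^h$ and their duals.

Let $U$ be a maximal compact subgroup of $G$. Then $U\cap N$ and $UN/N$ are maximal compact in $N$ and $G/N$. The map $\Gamma\to G/N$ is unramified at every finite place, so each $n\in\F$ gives a conjugacy class $\Fr_n$ in $G/N$. Since $G/G^g$ is commutative and $G^g/N$ is finite, the identity component of $G/N$ is a torus. Thus $\Fr_n$ is semisimple. Its eigenvalues in a faithful representation have modulus $1$, so it is conjugate to the image of some $z_n\in U$.

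Let $\xi_n$ be a uniformly random element of the coset $z_n(U\cap N)$. For hybrid sums $G$ is finite, and $\xi_n$ is simply a random element of $\Fr_nN$.

\begin{lemma}\label{mean}
For every representation $V$ of $G$ we have $\E\tr(\xi_n|V)=\tr(\Fr_n|V^N)$. If $V$ is some $\rho_t^h$, or a tensor product of two such sheaves or their duals, then $V^N=V^\flat$.
\end{lemma}

\begin{proof}
The group $U\cap N$ is Zariski dense in $N$, so averaging over it projects onto $V^N$. The finite inertia groups act trivially on any $\CL_q$, and so does a connected semisimple group. Hence $V^\flat\subseteq V^N$ for every $V$. Conversely, $V^N$ has finite geometric image and no singular points. In the stated cases its complexity is at most $D^2$, so Lemma \ref{finite} applies.
\end{proof}

Let $\CD\subseteq\F$ consist of $0$, of the $h$ for which $\rho$ and $\rho^h$ share a singular point, and of the $h$ for which some $\End\rho_t$ and $\End\rho_{t'}^h$ share a geometric constituent of rank greater than $1$ with infinite image. This set is symmetric. By Lemma \ref{transl}, each pair of constituents accounts for at most one $h$. Therefore $\abs{\CD}\le D^C$ for a single sheaf, and $\abs{\CD}$ is bounded for a bounded family of bounded complexity. If $G$ is finite and $\rho$ has $s$ singular points, then $\abs{\CD}\le s^2+1$, whatever the size of the family.

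\begin{lemma}\label{indep}
Let $A,A'\subseteq\F$ satisfy $(A-A')\cap\CD=\emptyset$. Write $N_A$ for the image of $N$ under $\bigoplus_{h\in A}\rho^h$. Then $N_{A\cup A'}=N_A\times N_{A'}$, and the families $(\rho^h(\xi_n))_{h\in A}$ and $(\rho^h(\xi_n))_{h\in A'}$ are independent.
\end{lemma}

\begin{proof}
Each finite inertia group acts trivially on all $\rho^h$ with $h\in A$, or on all those with $h\in A'$.

The Lie algebra of $G^g$ is a direct sum of minimal $G^g$-stable ideals $\mathfrak a$. Each $\mathfrak a$ is an irreducible representation of $\Gamma^g$ of rank at least $3$ with infinite image. If $\mathfrak a$ acts nontrivially on $\rho_t^h$, then it embeds equivariantly in $\End\rho_t^h$. By the definition of $\CD$, the connected subgroup belonging to $\mathfrak a$ therefore also acts trivially on one of the two sides.

So $N_{A\cup A'}$ is generated by subgroups each of which lies in one factor of $N_A\times N_{A'}$. Hence it is the whole product. The image of $U\cap N$ is a maximal compact subgroup of this product, so it is the product of its two projections. Its Haar measure is then a product measure.
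\end{proof}

\begin{lemma}\label{compare}
Let each of $V_1,\dots,V_k$ be a direct summand of some $\rho_t$ or $\rho_t^\vee$, and let $h_1,\dots,h_k\in\F$. Then
\[
\sum_{n\in\CI}\Bigl(\prod_{i=1}^kt_{V_i}(n+h_i)-\E\prod_{i=1}^k\tr(\xi_n|V_i^{h_i})\Bigr)\ll D^{Ck}\sqrt p\log\Lambda .
\]
\end{lemma}

\begin{proof}
The sheaf $V=\bigotimes V_i^{h_i}$ has rank at most $D^k$, at most $kD$ singular points, and slopes at most $D$. Write $V=V^N\oplus V'$. By Lemma \ref{mean}, the $n$th term equals $t_{V'}(n)$ for all but $kD$ values of $n$, and it is $O(D^k)$ for those. Since $V^\flat\subseteq V^N$, Lemma \ref{complete} applies to $V'$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{secmain}

\subsection{The mean and the variance}

For $t\in\F$, let $\rho_t$ be induced from the character $\chi(g)e_p(f+ty)$ of $\F(X)$, and let $\tau_t$ be induced from $e_p(ty)$. These sheaves have finite image and rank $d$. The cover is tame and $f+ty$ has degree at most $D^2+D$ on $X$, so their slopes are at most $D^C$.

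Let $\CB$ be the set of zeros of the leading coefficient and the discriminant of $P$ in $y$, and of the resultants of $P$ with the numerator of $g$ and the denominators of $f$ and $g$. Then $\abs{\CB}\le D^C$, and $\CB$ contains the singular points of all the $\rho_t$ and $\tau_t$. We apply Section \ref{model} to this family, with $D^C$ in place of $D$. In particular $\abs{\CD}\le D^C$.

For a real function $\phi(y)=\sum_t\phi_te_p(ty)$ put $\|\phi\|=\sum\abs{\phi_t}$. Define $K^\phi,w^\phi,u_n^\phi$ by using $\phi$ in place of $1_{\CJ}$. We omit the superscript when $\phi=1_{\CJ}$. Outside $\CB$ we have $K^\phi=\sum\phi_tt_{\rho_t}$, and the model for $K^\phi(n+h)$ is
\[
K_{n,h}^\phi=\sum_t\phi_t\tr\rho_t^h(\xi_n).
\]

Suppose that $s\in\Gamma$ fixes a root $\eta$ of $P(x,\cdot)$. Put $y_\eta(s)=s(z)-z\in\F$, where $z^p-z=\eta$. The formula for an induced character gives
\begin{equation}\label{pointwise}
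\sum_t\phi_t\tr\rho_t(s)=\sum_{\eta:\,s\eta=\eta}\phi(y_\eta(s))\,\beta_\eta(s),
\end{equation}
where $\beta_\eta(s)$ is a root of unity independent of $\phi$. The same formula holds for $\tau_t$ with $\beta_\eta=1$, and for all translates. In particular $\abs{K_{n,h}}\le D$.

Lemmas \ref{induced} and \ref{mean} give $\E K^\phi_{n,h}=w^\phi(n+h)$. By Mackey's formula, $\rho_t\otimes\rho_{t'}^h$ and $\rho_t\otimes(\rho_{-t'}^h)^\vee$ are direct sums indexed by the $\F$-irreducible components $Y$ of the curve of pairs. The summands are induced from $\F(Y)$ by the functions on the left of \eqref{res}, with $\epsilon=1$ and $\epsilon=-1$ respectively. Since $\overline{c_{-t'}}=c_{t'}$, the same two lemmas give
\[
\E K_{n,h}K_{n,h'}=r^+_{h'-h}(n+h),\qquad\E K_{n,h}\overline{K_{n,h'}}=r^-_{h'-h}(n+h).
\]
Hence
\[
Z_n=H^{-1/2}\sum_{h=1}^H\re e^{-i\theta}\bigl(K_{n,h}-w(n+h)\bigr)
\]
has mean $0$ and variance $\sigma_n^2$. By Lemma \ref{indep}, we may apply Lemma \ref{cum} with $m=H$, $A=2D$ and $\Delta=\abs{\CD}$. We obtain $0\le\sigma_n^2\le D^C$ and
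\[
\E Z_n^k=\mu_k\sigma_n^k+O\bigl((D^C\sqrt k)^kH^{-\nu_k}\bigr).
\]

\subsection{The moments $M_k$}

It remains to show that
\begin{equation}\label{cmp}
\sum_{n\in\CI}\bigl(u_n^k-\E Z_n^k\bigr)\ll\bigl(D^CL\sqrt H\bigr)^k\sqrt p\log\Lambda .
\end{equation}
Write $\rho_t=\rho_t^\flat\oplus\rho_t'$. Subtracting $w^\phi$ replaces $\rho_t$ by $\rho_t'$, both in $K^\phi$ outside $\CB$ and in the model. Expand the $k$th powers and apply Lemma \ref{compare}. For each tuple of shifts, estimate trivially the at most $k\abs{\CB}$ values of $n$ with some $n+h_i\in\CB$. This proves \eqref{cmp} for the weight $\phi$, with $\|\phi\|$ in place of $L$. We have $\|1_{\CJ}\|=1$ for full $\CJ$, and $\|1_{\CJ}\|\ll\log p$ always. So only the case in which $\CJ$ is not full and $y\notin\F[x]$ is left.

For an integer $2\le T<p/2$, Selberg's polynomials \cite[Chapter 1]{Mon94} provide real $\phi^-\le1_{\CJ}\le\phi$, with frequencies $\abs t\le T$, such that $\|\phi\|\ll\log T$ and all coefficients of $\delta=\phi-\phi^-$ have modulus at most $2/(T+1)$. Put
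\[
\Theta(x)=\sum_{\substack{Q\in X(\F)\\ x(Q)=x}}\delta(y(Q)),\qquad\Theta_{n,h}=\sum_t\delta_t\tr\tau_t^h(\xi_n).
\]
Then $\abs{K-K^\phi}\le\Theta\le4D$, and \eqref{pointwise} gives $|K_{n,h}-K_{n,h}^\phi|\le\Theta_{n,h}$. Since $y\notin\F[x]$, Lemma \ref{induced} shows that $\tau_t^\flat=0$ for $t\ne0$. So Lemmas \ref{mean} and \ref{complete} give
\begin{equation}\label{smooth}
\E\Theta_{n,h}=\delta_0\le\frac2T,\qquad\sum_{n\in\CI}\Theta(n+h)\ll\frac{D\abs{\CI}}T+D^C\sqrt p\log\Lambda .
\end{equation}
In particular $\abs{w-w^\phi}\le2/T$.

Take $T=\lfloor\Lambda\rfloor$. In each product of $k$ factors, replace $1_{\CJ}$ by $\phi$ one factor at a time. All factors are $O(D\log\Lambda)$. By \eqref{smooth}, the resulting changes in $\sum u_n^k$ and $\sum\E Z_n^k$ are within the bound in \eqref{cmp}. As $\|\phi\|\ll\log\Lambda$, this proves \eqref{cmp}, and Theorem \ref{main} follows.

\section{Proofs of the corollaries and of Proposition \ref{crit}}

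\subsection{Corollary \ref{mix}}

Expand the exponential to a fixed even order $k$, with remainder at most $\abs{\lambda u_n}^k/k!$. Do the same for a Gaussian of variance $\sigma_n^2$. By Theorem \ref{main}, the upper limit of the modulus of the average is at most $2\mu_k(D^C\abs\lambda)^k/k!$. This tends to $0$ as $k\to\infty$.

\subsection{Corollary \ref{BE}}

Constants may depend on $D$ and $\eta$. We may assume that $H$ and $\log\Lambda/\log H$ are large.

By nondegeneracy, $\rho_t^N=0$ for $t\in\CT$. If $h\notin\CD$, then $N$ acts on $\rho_t\otimes\rho_{t'}^h$ and $\rho_t\otimes(\rho_{-t'}^h)^\vee$ through a direct product, by Lemma \ref{indep}, and so has no invariants. Thus every resonance has its shift in $\CD$. For given $h,\epsilon,Y$, each of $t,t'$ determines the other in \eqref{res}, because $\CJ$ is full or $y\notin\F[x]$. Since $\sum\abs{c_t}^2\le1$, the sum of $\abs{c_tc_{t'}}$ over all resonances is $O(1)$.

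It follows that $\sigma_n^2-\sigma^2$ is the real part of a linear combination, with coefficients of total size $O(1)$, of sums $H^{-1}\sum_he_p(q(n+h))$. Here $h$ runs over a subset of $[1,H]$ and $3\le\deg q\ll1$. For $h\ne h'$ the polynomial $q(x+h)-q(x+h')$ has degree at least $2$. So Lemma \ref{complete} gives
\begin{equation}\label{conc}
\frac1{\abs{\CI}}\sum_{n\in\CI}(\sigma_n^2-\sigma^2)^2\ll\kappa^2,\qquad\text{where }\kappa^2=\frac1H+\frac{\log\Lambda}\Lambda .
\end{equation}
If $\CI=[0,p)$, this also holds when $\deg q=2$, since complete linear sums vanish.

Let $k$ be the largest even integer not exceeding $c\log\Lambda/\log(H\log\Lambda)$, and let $R=c\min(\sqrt k,\sqrt H)$, where $c>0$ is small. By \eqref{cmp}, the averages over $\CI$ of $u_n^j$ and $\E Z_n^j$ differ by $O(\Lambda^{-1/2})$ for $j\le k$. For $\abs\lambda\le R$, Taylor's formula and Lemma \ref{cum} then give
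\[
\frac1{\abs{\CI}}\sum_{n\in\CI}\bigl(e^{i\lambda u_n}-\E e^{i\lambda Z_n}\bigr)
\ll\frac{\abs\lambda e^{\abs\lambda}}{\sqrt\Lambda}+\frac{(D^C\abs\lambda\sqrt k)^k}{k!}\ll\abs\lambda2^{-k}.
\]
If $\abs{\sigma_n^2-\sigma^2}\le\sigma^2/2$, the last part of Lemma \ref{cum} gives, in the same range,
\[
\E e^{i\lambda Z_n}-e^{-\sigma^2\lambda^2/2}\ll\bigl(\lambda^2\abs{\sigma_n^2-\sigma^2}+\abs\lambda^3H^{-1/2}\bigr)e^{-\sigma^2\lambda^2/8}.
\]
By \eqref{conc}, the other $n$ form a proportion $O(\kappa^2)$ of $\CI$. For them the left side is $O(\min(1,\abs\lambda))$.

Esseen's smoothing inequality \cite[XVI.3]{Fel71} now bounds the error in the corollary by
\[
O\bigl(R^{-1}+R2^{-k}+\kappa+\kappa^2\log R\bigr)=O(R^{-1}).
\]
Finally, $k^{-1/2}\ll(\log H/\log\Lambda)^{1/2}$ if $H\ge\sqrt{\log\Lambda}$, and $k^{-1/2}\ll H^{-1/2}$ otherwise.

\subsection{Proposition \ref{crit}}

We use repeatedly that a subset of $\Fb$ with fewer than $p$ elements is empty if it is stable under a nonzero translation. The assertions of nondegeneracy are immediate from \eqref{deg}.

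(1) Each of $f+ty$ and $\epsilon f+t'y$ generates $\F(X)$ over $F$. So \eqref{res} implies that $F(y)=F(y')$ inside $\F(Y)$. The set of finite branch points of $X$ is then stable under translation by $h$. This set is nonempty since $1<d<p$, so $h=0$. Thus $y\mapsto y'$ is an automorphism of $\F(X)/F$. The fixed field of the automorphism group is not $F$, so it is $\F(X)$, and $y'=y$. Now $(1+\epsilon)f+(t+t')y\in F$ forces $\epsilon=-1$ and $t'=-t$.

(2) Put $f_0=d^{-1}\Tr f$. Taking the normalized trace from $\F(Y)$ to $F$ in \eqref{res}, we find that
\begin{equation}\label{trf}
q(x)=f_0(x)+\epsilon f_0(x+h)+\text{constant},
\end{equation}
where the constant is zero if $\CJ$ is full. If $h=0$ and $\epsilon=-1$, then $q$ is constant. In all other cases \eqref{trf} shows that $f_0$ has no finite pole. So $f_0$ is constant or a polynomial of degree at least $4$. Accordingly $q$ is constant or has degree at least $3$.

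(3) Let $\epsilon=-1$. If $h=0$, then $q=0$ by \eqref{trf}. If $h\ne0$, then $f_0$ is a polynomial, and $f_1=f-f_0$ satisfies $f_1(Q)=f_1(Q')$ on $Y$. The minimal polynomial of $f_1$ over $F$ is therefore invariant under $x\mapsto x+h$. Its coefficients have degree less than $p$, so they are constant. Then $f_1$ is constant and $f\in\F[x]$, a contradiction.

\section{The case of general trace functions}\label{sectrace}

We prove Theorem \ref{trace}. Passing to the semisimplification changes neither $t_\rho$ nor the geometric representation. So we may apply Section \ref{model} to the single sheaf $\rho$, with $K_{n,h}=\tr\rho^h(\xi_n)$. As $\xi_n$ lies in a compact group, $\abs{K_{n,h}}\le D$. Lemma \ref{mean} identifies the mean and the variance, and Lemma \ref{compare} gives \eqref{cmp} with $L=1$. Theorem \ref{main} and its corollaries follow as before, with \eqref{flat} bounding the coefficients of the resonances.

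Now let $\rho$ be geometrically irreducible and not an $\CL_q$, so that $\rho^\flat=0$. Suppose that there is a resonance with shift $h\ne0$. Then geometrically $\rho^h$ is a twist of $\rho$ or $\rho^\vee$ by some $\CL_q$. Hence the singular set of $\rho$ is stable under translation by $h$, and so is empty.

Also $\End\rho^h\cong\End\rho$. Translation by $h$ has order $p$ and permutes fewer than $p$ constituents of $\End\rho$, so it fixes each of them. By Lemma \ref{transl} they all have rank $1$. The semisimple Lie algebra of the geometric monodromy group embeds in $\End\rho$, so it is zero. Lemma \ref{finite} now shows that $\rho$ is an $\CL_q$, a contradiction.

So all resonances have shift $0$. If $\rho\cong\rho\otimes\CL_q$, then taking determinants shows that $q$ is constant. By Schur's lemma, $r_0^-=1$. For the same reason $(\rho\otimes\rho)^\flat$ has rank at most $1$, and it is nonzero exactly when $\rho\cong\rho^\vee\otimes\CL_q$ for some $q$. In that case $r_0^+=\beta e_p(q)$ with $q\in\F[x]$ and $\abs\beta=1$. Inserting this in \eqref{var} completes the proof.

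\section{The case of long sums}

As in \cite{Har22}, we pass to the dual sum and estimate a variance over the family. Put $M=p/H$ and
\[
\omega(m)=(pH)^{-1/2}\sum_{h=1}^He_p(-mh),\qquad\hat K(m)=p^{-1/2}\sum_xK(x)e_p(mx).
\]
Then $\sum\abs{\omega(m)}^2=1$, and $\abs{\omega(m)}\le M^{-1/2}\min(1,M/\abs m)$ for $\abs m<p/2$. Fourier inversion gives
\begin{equation}\label{dual}
\frac{S_{n,b}}{\sqrt H}=\sum_{\abs m<p/2}\omega(m)e_p(-mn)\hat K(b+m).
\end{equation}

\subsection{The proof of Theorem \ref{long}}

We begin with two truncations. If $\CJ$ is not full, replace $1_{\CJ}$ by the polynomial $\phi$ of Section \ref{secmain}, with $T$ fixed. The mean square over $b$ of the change in $S_{n,b}/\sqrt H$ is $H^{-1}\sum_h\abs{(K-K^\phi)(n+h)}^2$. By \eqref{smooth} for an interval of length $H$, this is $O(1/T)+o(1)$. Similarly $v$ changes by $O(T^{-1/2})+o(1)$. Since we may let $T\to\infty$ at the end, we can assume that $K=\sum_t\phi_tt_{\rho_t}$ is a sum of $O(1)$ terms with $t\in\CT$ and bounded coefficients.

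Next, Parseval's identity shows that $\sum_m\alpha(m)\hat K(b+m)$ has mean square over $b$ at most $\max\abs K^2\sum\abs{\alpha(m)}^2$. So cutting \eqref{dual} at $\abs m\le RM$ costs $O(1/R)$ in mean square. We fix $R$, set $\omega(m)=0$ for $\abs m>RM$, and write $\Omega=\sum\abs{\omega(m)}^2=1+O(1/R)$. Constants may now depend on $T$, $R$ and $\zeta$.

Since $\rho_t^\flat=0$, the transforms $\hat\rho_t$ exist. We claim that $\hat\rho_t^\flat=0$. If $\CL_q$ occurred in $\hat\rho_t$, then $\deg q\ge2$, and $\rho_t$ would have a constituent without singular points. This constituent has finite image, so Lemma \ref{finite} contradicts $\rho_t^\flat=0$.

By \eqref{FT}, replacing $\hat K$ by $K^*=\sum\phi_tt_{\hat\rho_t}$ changes the truncated sum by $o(1)$, except for $O(M)$ values of $b$. Let $\varphi_b$ be the inner average in \eqref{longeq} after these changes. For $n,n'\in\CI$ and $\zeta'\in\{0,\zeta\}$ put
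\[
\alpha(m)=\omega(m)\bigl(\zeta e_p(-mn)-\zeta'e_p(-mn')\bigr),\qquad Y_b=\re\sum_m\alpha(m)K^*(b+m).
\]
The average of $e^{iY_b}$ over $n,n'$ is $\varphi_b$ if $\zeta'=0$, and $\abs{\varphi_b}^2$ if $\zeta'=\zeta$.

Apply Section \ref{model} to the semisimplified $\hat\rho_t$, with $b$ running over $\F$. There are $O(M)$ weights of size $O(M^{-1/2})$, where $M\to\infty$ and $M=p^{o(1)}$. Lemmas \ref{cum}, \ref{indep} and \ref{compare} show, as in Corollary \ref{mix} and uniformly in $n,n'$, that
\begin{equation}\label{Yb}
\frac1p\sum_be^{iY_b}=\frac1p\sum_be^{-s_b^2/2}+o(1).
\end{equation}
By Lemma \ref{mean}, the variance of the model is
\[
s_b^2=\frac12\re\sum_{j\in\CD}\sum_m\alpha(m)\Bigl(\overline{\alpha(m+j)}\,\hat r_j^-(b+m)+\alpha(m+j)\,\hat r_j^+(b+m)\Bigr).
\]
Here $\abs{\CD}=O(1)$, and $\hat r_j^-$ and $\hat r_j^+$ are the polynomial parts of $K^*(x)\overline{K^*(x+j)}$ and $K^*(x)K^*(x+j)$. By \eqref{flat}, each is a bounded combination of $O(1)$ functions $e_p(q)$ with $q(0)=0$. There are three kinds of terms.

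A term with $\deg q\ge2$ has mean square $O(1/M+p^{-1/2})$ over $b$, by Weil's bound.

Next consider $q=hx$ in $\hat r_j^-$. By \eqref{flat}, \eqref{FT} and Parseval's identity, its coefficient is
\[
\frac1p\sum_b\hat K(b)\overline{\hat K(b+j)}e_p(-hb)+o(1)=\frac1p\sum_xK(x+h)\overline{K(x)}e_p(-jx)+o(1).
\]
This is $v+o(1)$ if $h=j=0$. Otherwise it is $o(1)$, by \eqref{flat} and the hypothesis on resonances. So these terms contribute $\frac v2\sum\abs{\alpha(m)}^2+o(1)$.

There remain the terms $q=hx$ in $\hat r_j^+$. These, and the cross term in $\sum\abs{\alpha(m)}^2$, are bounded by sums $\abs{\sum_m\beta(m)e_p(mz)}$. Here $z$ is one of $-2n$, $-2n'$, $-n-n'$, $n'-n$, and $\beta$ is independent of $n,n'$ with $\sum\abs{\beta(m)}^2\ll1/M$. Each $z$ takes any given value with probability at most $1/\abs{\CI}$. By Parseval's identity, the mean square over $n,n'$ is $O(p/(M\abs{\CI}))=O(H/\abs{\CI})=o(1)$.

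Thus $s_b^2=\frac12v\Omega(\abs\zeta^2+\abs{\zeta'}^2)+o(1)$ in mean over $b,n,n'$. By \eqref{Yb}, the averages of $\varphi_b$ and $\abs{\varphi_b}^2$ over $b$ are $e^{-v\Omega\abs\zeta^2/4}+o(1)$ and $e^{-v\Omega\abs\zeta^2/2}+o(1)$. Letting $R\to\infty$ and then $T\to\infty$ proves \eqref{longeq}.

For the last assertion, integrate \eqref{longeq} against $e^{-\abs\zeta^2}$ and apply Markov's inequality. Outside a set of $o(p)$ values of $b$, the characteristic functions then approach the Gaussian one in this weighted $L^2$ norm, which implies weak convergence.

\subsection{The proof of Proposition \ref{birch}}

Here $\hat K(m)=e_p(-m^3)$, so \eqref{dual} with $b=0$ and the untruncated $\omega$ reads
\[
S_n/\sqrt H=\sum_{\abs m<p/2}\omega(m)e_p(-m^3-mn).
\]
Its mean square over $n$ is $1$, and that of the part $\abs m>RM$ is $O(1/R)$.

Fix $R$ and $\delta>0$, and let $\delta p\le n\le(1-\delta)p$. Since $M^2=o(p)$, the derivative $(3m^2+n)/p$ stays at distance at least $\delta/2$ from the integers for $\abs m\le RM$. It is monotonic on each side of $0$. By the Kusmin--Landau inequality \cite[Theorem 2.1]{GK91}, all partial sums of $e_p(-m^3-mn)$ in this range are $O(1/\delta)$. Also $\omega(m+1)-\omega(m)\ll M^{-3/2}$. By partial summation, the part $\abs m\le RM$ is $O_{R,\delta}(M^{-1/2})=o(1)$. Letting $R\to\infty$ and $\delta\to0$ completes the proof.

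\end{document}
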